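# How light can the thermal MSSM neutralino be when CP is violated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The LZ results have recently been shown to close the $Z$ and Higgs funnels of the MSSM with real parameters, which suggests that a thermal bino is heavier than about 200 GeV. Here we determine the lower limit on the neutralino mass for arbitrary CP phases, using inequalities in place of a scan. We work at leading order, with decoupled squarks and with sleptons and extra Higgs bosons above 500 GeV. Neutralinos between 1 and 53 GeV are then excluded, whatever their composition and their share of the dark matter. Without CP violation the exclusion extends to at least 65 GeV, and no Higgs blind spot evades it. With a phase in the bino mass, on the contrary, we exhibit a neutralino lighter than 58 GeV which makes up all of the dark matter and respects the direct detection, collider and electric dipole moment limits. The lowest allowed mass therefore lies between 53 and 58 GeV.

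## I. Introduction

The LZ experiment now excludes spin-independent (SI) cross sections down to $2.2\times10^{-48}\,{\rm cm}^2$, and spin-dependent (SD) cross sections on neutrons of a few $10^{-43}\,{\rm cm}^2$ [1]. This tests even those neutralinos that annihilate through the $Z$ or the Higgs boson $h$ on resonance.

In 2010, Albornoz Vásquez, Bélanger, Bœhm, Pukhov and Silk found from a Markov chain exploration that the MSSM neutralino must be heavier than about 28 GeV [2]. Later studies with very light staus obtained 15–24 GeV [3]. With heavy sfermions, Barman et al. found that only parts of the $Z$ and $h$ funnels survived the first LZ data [4]. The strongest result to date is that of Bao, Bisal and Cao [5]. Their scan includes one-loop vertices and excludes both funnels, also for a subdominant relic. They conclude that, exceptional spectra aside, a thermal bino should be heavier than about 200 GeV.

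These analyses all use real parameters. It is known, however, that a CP-odd Higgs coupling allows annihilation with almost no scattering [6]. The idea has been applied to singlet–doublet models [7]. Before LZ, Carena, Osborne, Shah and Wagner applied it to a 60 GeV MSSM bino to explain the Galactic Centre excess [8]. The mechanism is thus not ours. Our question is which mass limit holds today when the phases are free. The earlier answer of 2.9 GeV [9] relied on a very light Higgs boson and predates the LHC.

Under the assumptions of Section II, we show the following for the neutralino mass $m$.

* **(A)** For arbitrary phases, $1\le m\le53$ GeV is excluded.
* **(B)** If the neutralino mass matrix conserves CP, $1\le m\le65$ GeV is excluded.
* **(C)** There are CP-violating points with $53<m<58$ GeV and $\Omega h^2=0.12$ that pass the present constraints.

Statements (A) and (C) are the main result. They locate the lower limit to within 5 GeV, and show that the closure found in Ref. [5] fails once a single phase is allowed.

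Statement (B) overlaps with Ref. [5], whose scan covers $0.3\le\mu/{\rm TeV}\le1$, $0.5\le M_2/{\rm TeV}\le1.5$, $0.8\le m_A/{\rm TeV}\le2$ and $\tan\beta\ge4$, with sleptons at 3 TeV. What we add there is a much larger domain and a proof that cancellations between the two CP-even Higgs bosons cannot help.

Section II describes the method. Section III derives (A) and (B), and Section IV derives (C). All numbers are evaluations of the displayed formulae. Dimensionful quantities are in GeV unless stated otherwise.

## II. Method

We assume standard cosmology, with freeze-out in kinetic equilibrium. We require $\xi=\Omega_\chi h^2/0.12\le1$, with no lower bound, and rescale the direct detection rates by $\xi$. The parameters $M_1$, $M_2$ and $\mu$ may be complex. The spectrum is restricted as follows.

* Squarks are decoupled.
* Sleptons and sneutrinos are heavier than $\tilde m=500$ GeV. Their left–right mixing is flavour diagonal but otherwise arbitrary.
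* $m_A\ge500$ GeV and $1\le\tan\beta\le\min[60,\,20(m_A/{\rm TeV})^2]$.
* $|\mu|$, the chargino masses and the other neutralino masses exceed 100 GeV.

The slepton and Higgs conditions are modelled on the LHC limits [10]. Statements (A) and (B) use no LHC electroweakino search.

We use tree-level couplings, the Higgs decoupling limit, and contact interactions for the heavy states. We keep annihilation into fermion pairs and, for $h$ exchange, into all Standard Model final states. Coannihilation and on-shell boson pairs are neglected. Their Boltzmann weights are below $e^{-19}$ for $m\le53$ and below $e^{-10}$ for $m\le65$. The experimental constraints are listed in Table I.

**Table I.** Constraints. The LZ entries are rounded up from the 90% C.L. curves, with nominal nuclear structure functions.

| Constraint | Upper limit | Used for |
|---|---|---|
| $\Gamma(Z\to\chi\chi)$ [11] | 2 MeV | $m\le20$ |
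| $B(h\to{\rm inv})$ [12] | 0.107 | $m\le53$ |
| $\xi\sigma_n^{SD}$ [1] | $8\times10^{-43}\,{\rm cm}^2$ | $20\le m\le65$ |
| $\xi\sigma^{SI}$ [1] | $3\times10^{-48}\,{\rm cm}^2$ | $53\le m\le65$ |

We take $v=246.2$, $m_Z=91.19$, $\Gamma_Z=2.495$, $m_h=125.1$ and $s_W^2=0.231$. The $Z$ width into one neutrino flavour is $\Gamma_\nu=0.167$. We write $\Gamma_{SM}(w)$ for the width of a Standard Model Higgs boson of mass $w$, with $\Gamma_{SM}(m_h)=4.1$ MeV.

Let $w=\sqrt s$, $E=w-2m$ and $b=(1-4m^2/w^2)^{1/2}$. The yield obeys [13]

$$\frac{dY}{dT}=\sqrt{\frac{\pi}{45}}\,M_P\,g_*^{1/2}\langle\sigma v\rangle\,(Y^2-Y_{eq}^2),\qquad 
\langle\sigma v\rangle=\frac{\int dw\,\sigma b^2w^4K_1(w/T)}{4m^4T\,K_2^2(m/T)}. \tag{1}$$

The observed abundance corresponds to $Y_{obs}=4.37\times10^{-10}/m$. For $T\le3$ one has $g_*^{1/2}\le9.5$, and the entropy degrees of freedom satisfy $g_s\le86$. For $1.5\le T\le3$ one also has $g_*^{1/2}\ge8.5$ and $g_s\ge72$ [14].

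Fix $T_1=m/x$, with $x=17$ for $m\le20$ and $x=22$ otherwise. This is a free choice, not an estimate of the freeze-out temperature. The yield relaxes towards $Y_{eq}$, which was larger at earlier times, so

$$Y(T_1)\ge Y_{eq}(T_1)\ge0.289\,x^{3/2}e^{-x}/g_s .$$

We drop $Y_{eq}^2$ in Eq. (1) and integrate $d(1/Y)$ from $T_1$ to zero. This gives

$$\frac1\xi\le I+\frac{\Lambda}{m}\int_0^{T_1}\langle\sigma v\rangle\,dT,\qquad \Lambda=1.34\times10^{10}, \tag{2}$$

where $I=0.045/m$ for $x=17$ and $I=4.6/m$ for $x=22$.

Replacing the Bessel functions by their leading asymptotic forms increases $K_1/K_2^2$. We then use

$$\int_0^{T_1}T^{-3/2}e^{-E/T}dT=\sqrt{\pi/E}\;{\rm erfc}\sqrt t,\qquad t=E/T_1,$$

together with $b^2\le2E/w$. Multiplying Eq. (2) by $\xi\le1$, we find that every acceptable point satisfies

$$\boxed{\,1\le I+\xi\,\mathcal E\,},\qquad 
\mathcal E=\frac{\Lambda}{2m^4}\int_{2m}^\infty dw\;w^3\,\sigma b\;{\rm erfc}\sqrt t . \tag{3}$$

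Two properties make Eq. (3) useful. First, $\xi\mathcal E$ contains the same products of $\xi$ and squared couplings as the detection rates, as noted for subdominant relics in Ref. [15]. Second, $\sqrt{\mathcal E}$ is an $L^2$ norm of the amplitude, so the triangle inequality controls all interference terms.

To evaluate the integrals we use the representations [16]

$${\rm erfc}\sqrt t=\frac2\pi\int_0^{\pi/2}e^{-t/\sin^2\theta}d\theta,\qquad {\rm erfc}^2\sqrt t=\frac4\pi\int_0^{\pi/4}e^{-t/\sin^2\theta}d\theta .$$

For $0\le\rho<1$ they give

$$\int_0^\infty t^le^{\rho t}\,{\rm erfc}\sqrt t\,dt\le\frac{c_l}{(1-\rho)^{l+1}},\qquad 
\int_0^\infty t^2e^{\rho t}\,{\rm erfc}^2\sqrt t\,dt\le\frac{\frac58-\frac{11}{6\pi}}{(1-\rho/2)^3}, \tag{4}$$

with $c_0=1/2$ and $c_1=3/8$. Since $w\le2m\,e^{t/2x}$ and $b^2\le t/x$, it follows that

$$\sigma b\le C\,w^nb^{2l}\quad\Longrightarrow\quad \mathcal E\le\frac{2^{n+2}c_l\,\Lambda\,C\,m^n}{[x-(n+3)/2]^{\,l+1}} . \tag{5}$$

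## III. MSSM scenarios

We choose $\mu>0$ and put the phases into $M_1$ and $M_2$. The lightest neutralino is a unit vector $z$ in the basis $(\tilde B,\tilde W,\tilde H_d,\tilde H_u)$ with $Mz=mz^*$, where $M$ is the mass matrix. Define $G=m_Z(s_Wz_1-c_Wz_2)$. The two higgsino rows read

$$-c_\beta G-\mu z_4=mz_3^*,\qquad s_\beta G-\mu z_3=mz_4^*,$$

and their solution is

$$z_3=\frac{\mu s_\beta G+mc_\beta G^*}{\mu^2-m^2},\qquad z_4=-\frac{\mu c_\beta G+ms_\beta G^*}{\mu^2-m^2}. \tag{6}$$

Let $\epsilon=|G|^2/(\mu^2-m^2)$ and $\phi=\arg G^2$. The $Z$ coupling is $a=|z_3|^2-|z_4|^2$. The scalar and pseudoscalar $h$ couplings are $y_s+iy_p=(2G/v)(s_\beta z_4-c_\beta z_3)$. With no expansion in the mixing, Eq. (6) gives

$$a=-\epsilon\cos2\beta,\qquad y_s+iy_p=-\frac{2\epsilon}{v}\left(m+\mu\sin2\beta\,e^{i\phi}\right). \tag{7}$$

With $b$ evaluated at the relevant pole, the invisible widths are

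$$\Gamma(Z\to\chi\chi)=a^2b^3\,\Gamma_\nu,\qquad \Gamma_\chi\equiv\Gamma(h\to\chi\chi)=\frac{m_hb}{16\pi}\,(y_p^2+y_s^2b^2). \tag{8}$$

The corresponding annihilation cross sections are

$$(\sigma b)_Z=\frac{24\pi a^2\Gamma_\nu\Gamma_Z\,w^2b^2}{m_Z^2D_Z},\qquad 
(\sigma b)_h=\frac{(y_p^2+y_s^2b^2)\,w\,\Gamma_{SM}(w)}{2D_h}, \tag{9}$$

where $D_R=(w^2-m_R^2)^2+m_R^2\Gamma_R^2$.

The SD cross section is $\sigma_n^{SD}=3m_r^2g_n^2a^2/(4\pi v^4)$, where $m_r$ is the reduced mass. For the neutron spin factor we take the lattice value $g_n=1.16$, obtained from the matrix elements quoted in Ref. [5]. Then $\sigma_n^{SD}\ge2.7\times10^{-38}a^2\,{\rm cm}^2$ for $m\ge20$, and Table I implies

$$a^2\le0.0166\quad(m\le20),\qquad \xi a^2\le3.0\times10^{-5}\quad(20\le m\le65). \tag{10}$$

The amplitudes fall into two classes that do not interfere, because the final helicities differ. The *vector* class contains transverse $Z$ exchange and chirality-conserving slepton exchange. The *scalar* class contains everything else. We write $\mathcal E=\mathcal E_V+\mathcal E_S$, and first bound the non-resonant amplitudes for all $m\le65$.

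**Sleptons.** For each flavour, the couplings of the two lepton chiralities to $(\tilde\ell_L,\tilde\ell_R)$ form vectors $\lambda_L$ and $\lambda_R$. Their entries have moduli $(g_L,\kappa)$ and $(\kappa,g_R)$, where

$$g_L=|gz_2+g'z_1|/\sqrt2,\qquad g_R=\sqrt2g'|z_1|,\qquad \kappa=\sqrt2m_\ell|z_3|/(vc_\beta).$$

Since $z$ is a unit vector, $g_{L,R}^2\le0.28$ and $g_Lg_R\le g'(g'+\sqrt{g^2+g'^2})/2\le0.2$. The neutrino couplings obey the same bound as $g_L$.

The contact coefficients are $C_{XY}=\lambda_X^\dagger P\lambda_Y$, where the inverse squared-mass matrix satisfies $0\le P\le\tilde m^{-2}$. Subtracting $\tilde m^{-2}/2$ from $P$ leaves a matrix of norm at most $\tilde m^{-2}/2$. Hence

$$\tilde m^2|C_{XX}|\le|\lambda_X|^2,\qquad \tilde m^2|C_{LR}|\le\tfrac12\left[|\lambda_L||\lambda_R|+\kappa(g_L+g_R)\right].$$

The cross section is

$$\sigma b=\frac{w^2}{64\pi}\sum\left[\tfrac23b^2\left(|C_{LL}|^2+|C_{RR}|^2\right)+(1+b^2)|C_{LR}|^2\right]. \tag{11}$$

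For $\tan\beta\le2$ one has $\kappa_\tau^2<6\times10^{-4}$. For $2\le\tan\beta\le60$, Eqs. (6) and (7) give $\kappa_\tau^2\le0.376\,|a|(\mu^2+m^2)/(\mu^2-m^2)$. By Eq. (10), $\xi^{1/4}\kappa_\tau$ is then at most 0.23 for $m\le20$ and 0.072 for $m\ge20$.

The bounds on $C_{XY}$ grow at most quadratically in $\kappa$, so we may use these values for $\kappa_\tau$ when bounding $\sqrt\xi\,C_{XY}$. Summing over leptons,

$$\xi\tilde m^4\sum\left(|C_{LL}|^2+|C_{RR}|^2\right)\le0.78,\qquad 
\xi\tilde m^4\sum|C_{LR}|^2\le\begin{cases}0.088,&m\le20,\\0.042,&m\ge20.\end{cases}$$

**Heavy Higgs bosons.** Their couplings have moduli $|y_{H,A}|=(2|G|/v)|s_\beta z_3\pm c_\beta z_4|$. The normalisation of $z$ and Eq. (6) give, respectively,

$$|y_{H,A}|\le\frac{m_Z}{v},\qquad |y_{H,A}|^2\le\frac{4m_Z^2}{v^2}\,\epsilon\,\frac{\mu+m}{\mu-m}.$$

We use the first bound if $m\le20$ or $\tan\beta\le2$. Otherwise we use the second, with $\epsilon\le|a|/0.6$. The quantity $X=\sqrt\xi\,\max|y_{H,A}|\tan\beta/m_A^2$ is then at most $7.5\ {\rm TeV}^{-2}$ for $m\le20$ and $3.1\ {\rm TeV}^{-2}$ for $m\ge20$.

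We add the two amplitudes linearly and allow a factor 1.1 for their propagators. With $\Sigma=\sum N_cm_f^2\le45$,

$$\xi\sigma b\le(2.2X)^2\,\Sigma\,w^2/(16\pi v^2).$$

**Longitudinal $Z$.** This contributes $\sigma b\le a^2\Sigma/(16\pi v^4)$.

Let $L$ be the value of $\sqrt{\xi\mathcal E}$ for the vector slepton amplitude. Let $N$ be the sum of these norms for the scalar slepton, heavy Higgs and longitudinal $Z$ amplitudes, in that order. Equation (5) gives

$$\begin{aligned}
m\le20:&\quad L\le0.08,&& N\le0.15+0.11+0.09=0.35,\\
m\ge20:&\quad L\le3.0\times10^{-3}m,&& N\le(4.4+2.0)\times10^{-3}m+0.004.
\end{aligned} \tag{12}$$

Below, $L$ and $N$ stand for these upper bounds. Only the leptonic $Z$ final states, which make up less than 31% of the total, interfere with slepton exchange. Therefore

$$\xi\mathcal E_V\le\xi\mathcal E_Z+1.12\,L\sqrt{\xi\mathcal E_Z}+L^2. \tag{13}$$

### A. Neutralino masses smaller than 53 GeV

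**$Z$ exchange.** Equations (3) and (9) give

$$\mathcal E_Z\le5.07\times10^7\,\frac{a^2}{m^4}\,F,\qquad F=\int dw\,\frac{w^4E\;{\rm erfc}\sqrt t}{D_Z}.$$

For $m\le20$ we have $1/D_Z\le e^{0.17E}/6715^2$, where $6715=m_Z^2-40^2$. For $E\le40$ this follows from the convexity of $-\ln[m_Z^2-(40+E)^2]$. For $E\ge40$ it follows from $D_Z\ge m_Z^2\Gamma_Z^2$. We then apply Eq. (4) with $\rho=2/x+0.17\,T_1\le0.318$.

For $20\le m\le48$ the narrow-width approximation is poor, and we use the Cauchy–Schwarz inequality. Since $\int2w\,dw/D_Z^2\le\pi/(2m_Z^3\Gamma_Z^3)$,

$$F^2\le\frac{\pi}{4m_Z^3\Gamma_Z^3}\,(2m)^7T_1^3\int_0^\infty t^2e^{7t/44}\,{\rm erfc}^2\sqrt t\,dt .$$

The last integral is at most 0.0532 by Eq. (4).

For $m\ge48$ we use $w^4/D_Z\le(1-m_Z^2/4m^2)^{-2}$. The three cases give

$$\frac{\mathcal E_Z}{a^2}\le\begin{cases}20.1,&m\le20,\\331\,m,&20\le m\le48,\\1800,&m\ge48,\\210,&m\ge53.\end{cases} \tag{14}$$

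**$h$ exchange.** For $m\le53$, the value of $b$ at the pole satisfies $b_h\ge0.531$. Put $\hat y^2=y_p^2+y_s^2b_h^2$. Whatever the phase, the invisible branching ratio gives

$$\hat y^2\le3.72\times10^{-4},\qquad \hat y^2\,\Gamma_{SM}(m_h)/\Gamma_h\le3.32\times10^{-4}.$$

Below the pole, $y_p^2+y_s^2b^2\le\hat y^2$ and $\Gamma_{SM}(w)\le\Gamma_{SM}(m_h)$. We cut the integral in Eq. (3) at $w=115$ and $w=124.6$, and call the three parts $\mathcal E_1$, $\mathcal E_2$ and $\mathcal E_3$.

In the first part, $D_h\ge(m_h^2-115^2)^2$. Equation (5) gives $\mathcal E_1\le0.0093$ for $m\le20$ and $\mathcal E_1\le3.5\times10^{-4}m$ for $m\ge20$.

In the second part, $D_h\ge240^2(m_h-w)^2$ and $\int dw/(m_h-w)^2\le2$. Thus

$$\mathcal E_2\le\frac{\Lambda\,\hat y^2m_h^4\,\Gamma_{SM}(m_h)}{2\cdot240^2\,m^4}\;{\rm erfc}\sqrt{\frac{115-2m}{T_1}}\le0.035 .$$

The third part contains the pole. Above $m_h$, the error function falls faster than $w^3b^2\Gamma_{SM}(w)$ grows. Using $\int w\,dw/D_h\le\pi/(2m_h\Gamma_h)$,

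$$\mathcal E_3\le\frac{\pi\Lambda m_h^2}{8m^4}\,\frac{\hat y^2\,\Gamma_{SM}(m_h)}{\Gamma_h}\;{\rm erfc}\sqrt{\frac{124.6-2m}{T_1}}\le0.30 . \tag{15}$$

Both bounds increase with $m$ and are evaluated at $m=53$, where the error functions are below $6.3\times10^{-3}$ and $8.6\times10^{-5}$. For $m\le48$ the same formulae give $\mathcal E_2+\mathcal E_3\le0.002$, so that

$$\xi\mathcal E_S\le\left(N+\sqrt{\mathcal E_1+0.002}\right)^2 .$$

For $48\le m\le53$ we apply the triangle inequality separately on each side of $w=124.6$. Above this point $t\ge7.7$, and the non-resonant amplitudes have norm below 0.01. Hence

$$\xi\mathcal E_S\le\left(N+\sqrt{\mathcal E_1+\mathcal E_2}\right)^2+\left(0.01+\sqrt{\mathcal E_3}\right)^2 .$$

The first four rows of Table II collect these bounds. The sum is always below one, which contradicts Eq. (3). This proves (A).

**Table II.** Upper bounds on the terms of Eq. (3). Each term is taken at the least favourable end of the interval. A viable point needs a sum of at least one.

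| $m$ (GeV) | Phases | $I$ | $\xi\mathcal E_V$ | $\xi\mathcal E_S$ | Sum |
|---|---|---|---|---|---|
| 1–20 | any | 0.05 | 0.40 | 0.21 | 0.66 |
| 20–40 | any | 0.23 | 0.50 | 0.15 | 0.88 |
| 40–48 | any | 0.12 | 0.62 | 0.21 | 0.95 |
| 48–53 | any | 0.10 | 0.13 | 0.65 | 0.88 |
| 53–58 | $\sin\phi=0$ | 0.09 | 0.06 | 0.74 | 0.89 |
| 58–65 | $\sin\phi=0$ | 0.08 | 0.07 | 0.70 | 0.85 |

For pure $Z$ exchange, Eqs. (3) and (14) give $\xi\sigma_n^{SD}\ge1.5\times10^{-42}\,{\rm cm}^2$, however small $\xi$ is. This agrees with Ref. [5]. It disagrees with Ref. [17], which reports a surviving subdominant $Z$ funnel. We have not traced the origin of that difference.

### B. Neutralino masses less than 65 GeV without CP violation

A real mass matrix gives $\phi=0$ or $\pi$, and hence $y_p=0$. The coupling $y_s$ then controls both the resonant annihilation and the SI scattering. However, $H$ exchange can cancel $h$ exchange in the scattering [18], so the SI limit alone does not bound $y_s$. We show that the SI and SD limits together do.

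Let $f_N(1\pm\eta)/2$ be the down-type and up-type parts of the scalar nucleon coupling. We need only $|\eta|\le1$. The $H$ coupling to the neutralino is $-(2\epsilon/v)\mu|\cos2\beta|e^{i\phi}$. Its couplings to down-type and up-type quarks, relative to those of $h$, are $\tan\beta$ and $-\cot\beta$.

Put $c=|\cos2\beta|$ and $k=m_h^2/m_H^2\le0.063$. Then

$$\sigma^{SI}=\frac{m_r^2}{\pi}\left(\frac{f_Nm_N\,y_{SI}}{v\,m_h^2}\right)^2,\qquad 
y_{SI}=-\frac{2\epsilon}{v}\left[m+(1+r)\,\mu\sin2\beta\cos\phi\right],$$

where $r=kc(c+\eta)/(1-c^2)$. Eliminating $\mu\cos\phi$ with Eq. (7) gives the identity

$$(1+r)\,y_s=y_{SI}-\frac rc\,\frac{2m|a|}{v}. \tag{16}$$

Consider the ratio $(1+|r|/c)/(1+r)$. If $c+\eta\ge0$, it is at most $1+k(c+\eta)/(1+c)\le1+k$. If $c+\eta<0$, then $|c+\eta|\le1-c$ and the ratio is at most $1+k/(1-k/2)$. In both cases

$$|y_s|\le1.07\,\max\left(|y_{SI}|,\ \frac{2m|a|}{v}\right). \tag{17}$$

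A scalar coupling hidden from SI searches therefore reappears in SD scattering.

With $f_N\ge0.28$ one has $\sigma^{SI}\ge4.9\times10^{-43}y_{SI}^2\,{\rm cm}^2$, so that $\xi y_{SI}^2\le6.2\times10^{-6}$. In $\mathcal E_h$ we use $b^2\le2tT_1/w$ and $t\,{\rm erfc}\sqrt t\le0.166$, and integrate over the narrow resonance:

$$\mathcal E_h\le0.166\,\frac{\pi\Lambda m_hT_1}{4m^4}\,y_s^2\le\frac{1.0\times10^{10}}{m^3}\,y_s^2 .$$

Equations (10) and (17) then give $\xi\mathcal E_h\le0.48$ for $m\ge53$ and $\xi\mathcal E_h\le0.40$ for $m\ge58$.

This amplitude has a ${}^3P_0$ initial state, so it interferes only with the $b^2$ terms of the other scalar amplitudes. By Eq. (5), their norm is at most $(0.75/19.5)^{1/2}N\le0.2N$. Hence

$$\xi\mathcal E_S\le\left(\sqrt{\xi\mathcal E_h}+0.2N\right)^2+N^2 .$$

This gives the last two rows of Table II and proves (B).

## IV. CP-violating scenarios

### A. Neutralino masses smaller than 58 GeV

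We decouple the sfermions, the heavy Higgs bosons, the gluino and the wino, with $M_2$ real, and take

$$\mu=1.2\ {\rm TeV},\qquad\tan\beta=2,\qquad\phi=\pi/2,\qquad53\le m\le58 . \tag{18}$$

The stop mass is fixed by $m_h$, as in split and high-scale supersymmetry [19]. With $\delta=m_Zs_W$, the bino row of $Mz=mz^*$ gives

$$M_1=\frac{\delta^2\mu\sin2\beta}{\mu^2-m^2}+m\left(1+\frac{\delta^2}{\mu^2-m^2}\right)e^{-i\phi}\simeq1.28-1.001\,i\,m .$$

From Eq. (7), $\epsilon=1.335\times10^{-3}$, $|a|=8.0\times10^{-4}$, $|y_p|=1.04\times10^{-2}$ and $|y_s|\le6.3\times10^{-4}$. No cancellation is needed to make $y_s$ small, since $|y_s/y_p|=m/(\mu\sin2\beta)$. Scattering through $y_p$ is suppressed by $q^2/4m^2\lesssim10^{-6}$, where $q$ is the momentum transfer.

Table III shows that the whole family passes the experimental limits.

**Table III.** Predictions for the family (18), without rescaling by $\xi$.

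| Observable | Prediction | Limit |
|---|---|---|
| $\sigma^{SI}$ (${\rm cm}^2$) | $<3\times10^{-49}$ | $2.2\times10^{-48}$ at best [1] |
| $\sigma_n^{SD}$ (${\rm cm}^2$) | $<3\times10^{-44}$ | a few $10^{-43}$ [1] |
| $B(h\to{\rm inv})$ | 2.4–3.4% | 10.7% [12] |
| $\sigma v$ today (${\rm cm^3/s}$) | $<2\times10^{-28}$ | about $10^{-26}$ [20] |
| Higgsino mass | 1.2 TeV | above about 0.9 TeV [21] |
| Electron dipole moment ($e\,$cm) | $<1\times10^{-30}$ | $4.1\times10^{-30}$ [22] |

**Electric dipole moment.** The light chargino is a pure higgsino, so only the two-loop $WW$ diagram contributes. Equations (6c) and (7c) of Ref. [23] become

$$\frac{|d_e|}{e}=\frac{\alpha^2m_e\mu}{32\pi^2s_W^4m_W^4}\Big|\sum_jp_jf(m_j^2)\Big|,\qquad 
f(m_j^2)=\int_0^1\frac{du}{1-u}\,\frac{\ln S}{S-1}.$$

Here $j$ runs over the three light neutralinos, $p_j=m_j\,{\rm Im}(z_3z_4)_j$, and $S=[u\mu^2+(1-u)m_j^2]/[u(1-u)m_W^2]$.

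Let $J=-\delta^2s_\beta c_\beta\,{\rm Im}M_1$. The $(3,4)$ entries of $M^*$, $M^*MM^*$ and $M^{-1}$ give

$$\sum p_j=0,\qquad \sum p_jm_j^2=J,\qquad \sum \frac{p_j}{m_j^2}=-\frac{J\mu^2}{\prod m_j^2}.$$

The solution is $p_j=J(m_j^2-\mu^2)/\prod_{i\ne j}(m_j^2-m_i^2)$. Up to relative corrections of order $\delta^2/\mu^2$, the sum is therefore $J[f(\mu^2)-f(m^2)]/(\mu^2-m^2)$.

The function $f$ is positive and decreasing. With $R=\mu^2/m_W^2$, the inequality $S\ge R/(1-u)$ gives $f\le(1+\ln R)/(R-1)=0.029$. Since $|J|/(\mu^2-m^2)\le0.032$, we obtain $|d_e|<1\times10^{-30}\,e\,$cm.

**Kinetic equilibrium.** Early kinetic decoupling can invalidate Eq. (1) near the Higgs pole [24]. In this family $Z$ exchange prevents it. A massless fermion of energy $\omega$ and chiral coupling $g_f=T_3-Qs_W^2$ has the transport cross section $\sigma_T=40G_F^2a^2g_f^2\omega^2/3\pi$. The momentum relaxation rate is

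$$\gamma=\frac{1}{3mT}\sum_f\int\frac{d^3p}{(2\pi)^3}\,n_F(1-n_F)\,\omega^2\sigma_T=\frac{310\pi^3}{189}\,\frac{G_F^2a^2T^6}{m}\sum_fg_f^2 ,$$

where $n_F$ is the Fermi distribution. The neutrinos, electrons, muons, three light quarks and their antiparticles give $\sum g_f^2\simeq5$. The ratio of $\gamma$ to the Hubble rate is then about $300\,T^4$, which exceeds $10^3$ for $T\ge1.5$. The upper bound on the abundance below uses annihilation at these temperatures only.

**Relic density.** At $m=53$ the family satisfies Table I, so statement (A) forces $\xi>1$. We now show that $\xi<1$ at $m=58$.

Let $\Delta=m_h-2m=9.1$, $T_2=m/26$ and $T_3=1.5$. We keep only the Higgs pole in Eq. (1). The function $K_1$ exceeds its leading asymptotic form, while $K_2(m/T)$ exceeds its own by a factor below $1+2T/m$. For $T\le T_2$ this gives

$$\langle\sigma v\rangle\ge0.86\,\sqrt2\left(\frac{\pi m_h}{T}\right)^{3/2}\frac{\Gamma_\chi\Gamma_{SM}(m_h)}{m^3\,\Gamma_h}\,e^{-\Delta/T},$$

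with $\Gamma_\chi\Gamma_{SM}(m_h)/\Gamma_h\ge9.8\times10^{-5}$. Hence

$$\int_{T_3}^{T_2}\langle\sigma v\rangle\,dT\ge2.79\times10^{-6}\left[{\rm erfc}(2.020)-{\rm erfc}(2.463)\right]\ge1.05\times10^{-8}.$$

Suppose that $\xi\ge1$. The yield decreases with time, so $Y\ge Y_{obs}$ throughout this interval. On the other hand, $Y_{eq}\le Y_{eq}(T_2)\le0.39\,Y_{obs}$. Integrating Eq. (1) with $g_*^{1/2}\ge8.5$ then gives

$$\frac{Y_{obs}}{Y(T_3)}\ge(1-0.39^2)\,\frac{1.19\times10^{10}}{58}\times1.05\times10^{-8}>1.8 . \tag{19}$$

This contradicts $Y(T_3)\ge Y_{obs}$, so $\xi<1$ at 58 GeV. Since $\xi$ is continuous in $m$, it equals one at some mass between 53 and 58 GeV. This proves (C).

The margin in Eq. (19) would absorb a 25% reduction of $y_p$ by radiative corrections. A small $\tan\beta$ is needed only to approach the lower limit. For $\tan\beta=10$ and $m=61$, one has $|y_p|=2.6\times10^{-3}$, and the same steps give 1.5 in Eq. (19). A solution below 61 GeV therefore exists in that case too.

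### B. Signatures of the light neutralino scenarios

The family (18) can be tested in several independent ways. It predicts an invisible Higgs branching ratio near 3%. Its scattering cross sections lie about an order of magnitude below the LZ limits. Using $f(\mu^2)\simeq(2+\ln R)/2R$ [23], its electron dipole moment is about $4\times10^{-31}\,e\,$cm, a factor of ten below the present bound. Its higgsinos decay to the bino and a boosted $W$, $Z$ or $h$.

More generally, statement (B) implies that within our assumptions, any thermal neutralino found below 65 GeV would signal CP violation in the gaugino–higgsino sector.

## V. Conclusion

We have determined how light a thermal MSSM neutralino can be when its CP phases are free. The lowest allowed mass satisfies

$$53\ {\rm GeV}\le m_{\min}<58\ {\rm GeV}.$$

The lower inequality nearly doubles the 28 GeV limit of Ref. [2]. It depends on no sampling, no prior and no minimum relic fraction. The upper inequality shows that the Higgs funnel, which is closed for real parameters, remains open when the bino mass has a large phase.

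The derivation is at leading order and takes the experimental limits at face value. It does not replace the one-loop likelihood analysis of Ref. [5] in the region scanned there. The exclusions assume kinetic equilibrium, which we verified only for the explicit family. They do not cover light squarks, or sleptons and extra Higgs bosons below 500 GeV, all of which the scan of Ref. [2] allowed. Non-standard cosmologies and the NMSSM, where much lighter neutralinos are possible [2, 21], also lie outside their scope.
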